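\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newcommand{\PP}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title[Sharp entropy bounds from a geometric time]{A short proof of the sharp
entropy bounds for symmetric random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Random walk, entropy, spectral radius, drift, geometric time}
\subjclass[2020]{60B15, 05C81}

\begin{document}

\begin{abstract}
Gou\"ezel, Math\'eus and Maucourant bounded the asymptotic entropy of a
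symmetric random walk on a countable group from below, by sharp functions of
its spectral radius and of its drift. We give a short proof of both bounds,
under the same assumptions. We stop the walk at an independent geometric time,
and deduce the two bounds from one linear identity and one convexity
inequality. Neither boundaries nor continuous time are needed.
\end{abstract}

\maketitle

\section{Introduction and main results}

Consider a probability measure $\mu\neq\delta_e$ on a countable group $\Gamma$,
and the random walk $(X_n)$ that starts at the identity $e$ and is multiplied
on the right by independent increments of law $\mu$. We equip $\Gamma$ with a
proper left-invariant distance, and put $\abs{x}=\dist(e,x)$. Write
$H(\eta)=-\sum_x\eta(x)\log\eta(x)$ for the entropy of a probability measure
$\eta$. The asymptotic entropy, spectral radius and drift of the walk are
\[
h=\lim_n\frac{H(\mu^{*n})}{n},\qquad
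\rho=\limsup_n\mu^{*n}(e)^{1/n},\qquad
\ell=\lim_n\frac{\E\abs{X_n}}{n}.
\]
The two limits exist by subadditivity, the first when $H(\mu)<\infty$ and the
second when $\E\abs{X_1}<\infty$. If
$M_2=(\sum_g\abs{g}^2\mu(g))^{1/2}$ is finite, we set $\tilde\ell=\ell/M_2$.

This note is about the following two theorems of Gou\"ezel, Math\'eus and
Maucourant~\cite{GMM}. The first one involves the volume growth
$v=\liminf_n\frac1n\log\#B(e,n)$.

\begin{thm}\label{thm:growth}
Suppose that $\mu$ is symmetric and that $H(\mu)$, $M_2$ and $v$ are finite.
With $\tilde v=M_2v$, one has
\[
\tilde\ell\leq\tanh(\tilde v/2),\qquad
h\leq\tilde v\tanh(\tilde v/2),\qquad
\rho\geq1/\cosh(\tilde v/2).
\]
\end{thm}

The second one is their main theorem. Its statement uses the function
\[
F(s)=2s\artanh s,
\]
which is even on $(-1,1)$ and increasing on $[0,1)$.

\begin{thm}\label{thm:main}
Suppose that $\mu$ is symmetric and that $H(\mu)<\infty$. Then
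\begin{equation}\label{eq:rho}
F\bigl(\sqrt{1-\rho^2}\bigr)\leq h.
\end{equation}
If in addition $M_2<\infty$, then
\begin{equation}\label{eq:ell}
F(\tilde\ell)\leq h.
\end{equation}
\end{thm}

We recall from~\cite{GMM} how to pass from one statement to the other.

\begin{proof}[Proof of Theorem~\ref{thm:growth} from Theorem~\ref{thm:main}]
Guivarc'h's inequality $h\leq\ell v$ (see~\cite{Gui}) and~\eqref{eq:ell} give
$2\tilde\ell\artanh\tilde\ell\leq h\leq\tilde\ell\tilde v$. The first two
bounds follow. The second one reads $h\leq F(\tanh(\tilde v/2))$,
so~\eqref{eq:rho} yields $\sqrt{1-\rho^2}\leq\tanh(\tilde v/2)$. This is the
third bound.
\end{proof}

Inequality~\eqref{eq:rho} contains both Avez's bound
$h\geq-2\log\rho$~\cite{Avez} and Ledrappier's bound
$h\geq4(1-\rho)$~\cite{Led}. Inequality~\eqref{eq:ell} sharpens the quadratic
bounds in the drift that come from the work of Varopoulos~\cite{Var} and
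Carne~\cite{Car} for bounded steps, and from that of Erschler and
Karlsson~\cite{EK} for lazy walks with a second moment.

The only earlier proofs of Theorem~\ref{thm:main} that we know are the two
in~\cite{GMM}. The one written in full uses the Poisson boundary
for~\eqref{eq:rho} and the Busemann compactification for~\eqref{eq:ell}. It
rests on the boundary entropy theory of Kaimanovich and Vershik~\cite{KV} and
on the drift formula of Karlsson and Ledrappier~\cite{KL}. The other one is
sketched in~\cite[\S3.1]{GMM} and follows~\cite{Led}. It runs the walk in
continuous time, so one has to identify the asymptotic entropy and drift of the
new process, and to differentiate its entropy series term by term. In both
proofs, each inequality has its own convexity argument. The one
for~\eqref{eq:rho} goes through a differential equation and a recursion on
Taylor coefficients.

\medskip

Our proof uses the law $\nu$ of $X_T$, where $T$ is an independent geometric
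time of mean $N$, and the single number
\begin{equation}\label{eq:beta}
\beta=\sum_{x,g}\mu(g)\sqrt{\nu(x)\nu(xg)}.
\end{equation}
We will show that, for every $N$,
\begin{equation}\label{eq:three}
F\bigl(\sqrt{1-\beta^2}\bigr)\leq\frac{H(\nu)}{N},\qquad
\beta\leq\rho,\qquad
\tilde\ell\leq\sqrt{1-\beta^2}.
\end{equation}
As $H(\nu)\leq hN+o(N)$, Theorem~\ref{thm:main} follows. There are three
simplifications. First, $\nu$ solves a linear equation, which takes the place
of the boundary formulas and of the derivatives in time. Second, the drift is
compared with $\beta$ rather than with the entropy, so that one entropy
estimate serves for both inequalities. Third, we apply Jensen's inequality with
the weights appearing in~\eqref{eq:beta}, and the convexity it requires can
then be read off a first derivative. Apart from textbook inequalities, we only
use that the Markov operator has norm at most $\rho$, a classical fact whose
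proof is recalled in Remark~\ref{rmk:kesten}.

The closest earlier argument is the sketch in~\cite[\S3.1]{GMM}. The ideas of
randomizing time, of symmetrizing the sums and of testing the Markov operator
on the square root of a law are Ledrappier's~\cite{Led}. The Jensen step below
is a reparametrization of the one used for~\eqref{eq:rho} in~\cite{GMM}.
Geometric killing is a standard device. In particular, $-\log\nu$ is, up to a
constant, a killed version of the Green distance to $e$, whose relation with
entropy is studied in~\cite{BHM}. For the entropy of walks observed at more
general random times, see~\cite{For}. Finally, our bound for the drift relies
on the classical comparison between total variation and the Bhattacharyya
coefficient; see~\cite{Kai}, and~\cite{Nis} for related inequalities.

Section~\ref{sec:examples} explains the choice of $\nu$ on an example. The
proof is in Section~\ref{sec:proof}, which can be read independently.

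\section{Examples and comments}\label{sec:examples}

A deterministic time would not do. If the Cayley graph defined by the support
of $\mu$ is bipartite, then $\mu^{*n}(x)\mu^{*n}(xg)=0$ whenever $\mu(g)>0$.
The sum~\eqref{eq:beta} formed with $\mu^{*n}$ therefore vanishes, and the
first inequality in~\eqref{eq:three} fails. The geometric time removes this
obstruction, and it is well suited to the extremal case of~\cite{GMM}.

\begin{example}
Take the simple random walk on a non-abelian free group with its word distance,
and let $q+1$ be the degree of the Cayley tree. The measure $\nu$ is
proportional to $\sum_nr^n\mu^{*n}$, where $r=N/(N+1)$. A path from $e$ to $x$
visits every vertex of the geodesic between them. Hence
$\nu(x)=\nu(e)z^{\abs{x}}$, where $z\in(0,1)$ solves $(q+1)z=r(1+qz^2)$.

Writing $z=e^{-2\theta}$, we see that $\sqrt{\nu(x)/\nu(xg)}=e^{\pm\theta}$
along every edge, and it follows that $\beta=1/\cosh\theta$. This suggests the
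hyperbolic coordinates of Paragraph~\ref{subsec:first}, and Jensen's inequality
there is an equality in this example for every $N$. When $N\to\infty$, we have
$z\to1/q$, and
\[
\beta\to\frac{2\sqrt q}{q+1},\qquad
\sqrt{1-\beta^2}\to\frac{q-1}{q+1},\qquad
F\bigl(\sqrt{1-\beta^2}\bigr)\to\frac{q-1}{q+1}\log q.
\]
These are the well-known values of $\rho$, $\ell$ and $h$. Thus the three
inequalities in~\eqref{eq:three} become equalities in the limit.
\end{example}

The boundaries are also used in~\cite{GMM} to describe the Poisson boundary
when equality holds in Theorem~\ref{thm:main}. That is a separate result, and
we do not reprove it here.

\section{Geometric times, and proofs of the two inequalities}\label{sec:proof}

From now on, $\mu$ is symmetric and has finite entropy. We replace $\Gamma$ by
the subgroup generated by the support of $\mu$, which changes none of the
quantities in Theorem~\ref{thm:main}. By symmetry, the walk can then reach
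every element of $\Gamma$.

\subsection{The walk at a geometric time}

Fix an integer $N\geq1$. Let $T$ be independent of the walk, with
\[
\PP(T=n)=p_n=\frac1{N+1}\Bigl(\frac N{N+1}\Bigr)^n\qquad(n\geq0),
\]
so that $\E T=N$. The law $\nu=\sum_np_n\mu^{*n}$ of $X_T$ is positive at every
point of $\Gamma$. Since $(N+1)p_0=1$ and $(N+1)p_{n+1}=Np_n$, it satisfies
\begin{equation}\label{eq:resolvent}
\nu*\mu-\nu=\frac{\nu-\delta_e}{N}.
\end{equation}

The entropy of $X_T$ is at most that of the pair $(T,X_T)$, that is,
\[
H(\nu)\leq\log(N+1)+N\log(1+1/N)+\sum_np_nH(\mu^{*n}).
\]
For each $\varepsilon>0$, there is a constant $C$ such that
$H(\mu^{*n})\leq(h+\varepsilon)n+C$ for all $n$. The last sum is then at most
$(h+\varepsilon)N+C$. Hence $H(\nu)$ is finite, and
\begin{equation}\label{eq:limit}
\limsup_{N\to\infty}\frac{H(\nu)}N\leq h.
\end{equation}

The next identity will be applied to $f=-\log\nu$ and to $f=\abs{\cdot}$.

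\begin{lem}\label{lem:identity}
If $f\colon\Gamma\to[0,\infty)$ is $\nu$-integrable, then
\[
\frac12\sum_{x,g}\mu(g)\bigl(\nu(x)-\nu(xg)\bigr)\bigl(f(xg)-f(x)\bigr)
=\frac{\E f(X_T)-f(e)}N,
\]
and the sum converges absolutely.
\end{lem}

\begin{proof}
By~\eqref{eq:resolvent}, we have $\nu*\mu\leq2\nu$, so $f$ is also integrable
for $\nu*\mu$. Integrating $f$ against~\eqref{eq:resolvent} shows that the
right-hand side equals the absolutely convergent sum
\[
\sum_{x,g}\mu(g)\nu(x)\bigl(f(xg)-f(x)\bigr).
\]
As $\mu$ is symmetric, the substitution $(x,g)\mapsto(xg,g^{-1})$ turns this
sum into $-\sum_{x,g}\mu(g)\nu(xg)(f(xg)-f(x))$. Take the average of the two
expressions.
\end{proof}

\subsection{A convexity estimate, proof of the first inequality}
\label{subsec:first}

Let $u=\sqrt\nu$ and $u_g(x)=u(xg)$. These are positive unit vectors in
$\ell^2(\Gamma)$. The number defined in~\eqref{eq:beta} is
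\[
\beta=\sum_g\mu(g)\beta_g,\qquad\text{where }
\beta_g=\langle u,u_g\rangle\in(0,1].
\]

\begin{prop}\label{prop:entropy}
One has $F\bigl(\sqrt{1-\beta^2}\bigr)\leq H(\nu)/N$.
\end{prop}

\begin{proof}
Define two functions on $\Gamma\times\Gamma$ by
\[
w(x,g)=\mu(g)u(x)u(xg),\qquad t(x,g)=\log\frac{u(x)}{u(xg)}.
\]
Then $we^{t}=\mu(g)\nu(x)$ and $we^{-t}=\mu(g)\nu(xg)$ are both probability
measures. Therefore
\[
\sum w=\beta,\qquad\sum w\cosh t=1.
\]
The function $f=-\log\nu$ is nonnegative, has integral $H(\nu)$, and satisfies
$f(xg)-f(x)=2t$. Lemma~\ref{lem:identity} gives
\begin{equation}\label{eq:energy}
2\sum w\,t\sinh t\leq H(\nu)/N.
\end{equation}

Define a continuous function $\Phi$ on $[1,\infty)$ by
$\Phi(\cosh s)=s\sinh s$, which makes sense for all real $s$ because both sides
are even. For $s>0$,
\[
\Phi'(\cosh s)=1+\frac{s}{\tanh s}.
\]
This increases with $s$, since $\tanh$ is concave on $[0,\infty)$ and vanishes
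at $0$. Hence $\Phi$ is convex. Write $\beta=1/\cosh\theta$ with $\theta\geq0$.
Under the probability measure $w/\beta$, the mean of $\cosh t$ is
$\cosh\theta$, so Jensen's inequality yields
\[
2\sum w\,t\sinh t\geq2\beta\,\Phi(\cosh\theta)=2\theta\tanh\theta
=F(\tanh\theta).
\]
Since $\tanh\theta=\sqrt{1-\beta^2}$, the proposition follows
from~\eqref{eq:energy}.
\end{proof}

By Kesten's theorem~\cite{Kes}, the Markov operator
$P\varphi(x)=\sum_g\mu(g)\varphi(xg)$ has norm $\rho$ on $\ell^2(\Gamma)$. Thus
$\beta=\langle Pu,u\rangle\leq\rho$, and Proposition~\ref{prop:entropy} gives
$F(\sqrt{1-\rho^2})\leq H(\nu)/N$. Letting $N\to\infty$ and
using~\eqref{eq:limit}, we obtain~\eqref{eq:rho}. \qed

\subsection{The drift, proof of the second inequality}

Assume now that $M_2<\infty$. By subadditivity,
$n\ell\leq\E\abs{X_n}\leq n\E\abs{X_1}$ for every $n$. Hence
$N\ell\leq\E\abs{X_T}<\infty$. We apply Lemma~\ref{lem:identity} to
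$f=\abs{\cdot}$, for which $f(e)=0$ and $\abs{f(xg)-f(x)}\leq\abs{g}$, and get
\begin{equation}\label{eq:drift}
\ell\leq\frac12\sum_g\mu(g)\abs{g}\,\norm{u^2-u_g^2}_1.
\end{equation}
By the Cauchy--Schwarz inequality in $x$,
\[
\norm{u^2-u_g^2}_1\leq\norm{u-u_g}_2\norm{u+u_g}_2=2\sqrt{1-\beta_g^2}.
\]
The same inequality in $g$, followed by
$\sum_g\mu(g)\beta_g^2\geq\beta^2$, gives
\[
\ell\leq\sum_g\mu(g)\abs{g}\sqrt{1-\beta_g^2}
\leq M_2\Bigl(1-\sum_g\mu(g)\beta_g^2\Bigr)^{1/2}
\leq M_2\sqrt{1-\beta^2}.
\]
Proposition~\ref{prop:entropy} now shows that $F(\tilde\ell)\leq H(\nu)/N$.
Letting $N\to\infty$ proves~\eqref{eq:ell}, and completes the proof of
Theorem~\ref{thm:main}. \qed

\begin{rmk}\label{rmk:kesten}
For completeness, here is the part of Kesten's theorem that was used. Let
$\varphi$ be a real, finitely supported unit vector in $\ell^2(\Gamma)$. As $P$
is self-adjoint,
\[
\abs{\langle P\varphi,\varphi\rangle}^{2n}
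\leq\norm{P^n\varphi}_2^2
\leq\norm{\varphi}_1^2\,\norm{\mu^{*n}}_2^2
=\norm{\varphi}_1^2\,\mu^{*2n}(e).
\]
The first step is Jensen's inequality for the spectral measure of $\varphi$,
and the second is the triangle inequality. Taking $2n$-th roots and letting
$n\to\infty$ gives $\abs{\langle P\varphi,\varphi\rangle}\leq\rho$. This
extends to all real unit vectors by density.
\end{rmk}

\begin{rmk}
The refinement of~\eqref{eq:ell} given in~\cite{GMM} for measures with only a
first moment can also be obtained without boundaries. The probability measure
$m=w\cosh t$ has marginal $\mu$ in the variable $g$. In terms of $m$, the
estimates~\eqref{eq:drift} and~\eqref{eq:energy}, which need no second moment,
become
\[
\ell\leq\sum m\,\abs{g}\,\abs{\tanh t},\qquad
\sum m\,F(\tanh t)\leq H(\nu)/N.
\]
Let $M_p=(\sum_g\abs{g}^p\mu(g))^{1/p}\in(0,\infty]$. As in~\cite{GMM},
H\"older's inequality gives $(\ell/M_{2k/(2k-1)})^{2k}\leq\sum m\tanh^{2k}t$
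for every $k\geq1$. Since $F(s)=\sum_{k\geq1}\frac2{2k-1}s^{2k}$, summing over
$k$ and letting $N\to\infty$ yields
\[
\sum_{k\geq1}\frac2{2k-1}\Bigl(\frac{\ell}{M_{2k/(2k-1)}}\Bigr)^{2k}\leq h.
\]
\end{rmk}

\begin{thebibliography}{GMM15}

\bibitem[Ave76]{Avez}
A.~Avez, \emph{Croissance des groupes de type fini et fonctions harmoniques},
Th\'eorie ergodique (Rennes, 1973/1974), Lecture Notes in Math., vol.~532,
Springer, 1976, pp.~35--49.

\bibitem[BHM08]{BHM}
S.~Blach\`ere, P.~Ha\"{\i}ssinsky and P.~Mathieu, \emph{Asymptotic entropy and
Green speed for random walks on countable groups}, Ann. Probab. \textbf{36}
(2008), 1134--1152.

\bibitem[Car85]{Car}
T.~K. Carne, \emph{A transmutation formula for Markov chains}, Bull. Sci. Math.
(2) \textbf{109} (1985), 399--405.

\bibitem[EK10]{EK}
A.~Erschler and A.~Karlsson, \emph{Homomorphisms to $\mathbb{R}$ constructed
from random walks}, Ann. Inst. Fourier (Grenoble) \textbf{60} (2010),
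2095--2113.

\bibitem[For14]{For}
B.~Forghani, \emph{Asymptotic entropy of transformed random walks},
arXiv:1410.0457.

\bibitem[GMM15]{GMM}
S.~Gou\"ezel, F.~Math\'eus and F.~Maucourant, \emph{Sharp lower bounds for the
asymptotic entropy of symmetric random walks}, Groups Geom. Dyn. \textbf{9}
(2015), 711--735; arXiv:1209.3378.

\bibitem[Gui80]{Gui}
Y.~Guivarc'h, \emph{Sur la loi des grands nombres et le rayon spectral d'une
marche al\'eatoire}, Ast\'erisque \textbf{74} (1980), 47--98.

\bibitem[Kai67]{Kai}
T.~Kailath, \emph{The divergence and Bhattacharyya distance measures in signal
selection}, IEEE Trans. Commun. Technol. \textbf{15} (1967), 52--60.

\bibitem[Kes59]{Kes}
H.~Kesten, \emph{Symmetric random walks on groups}, Trans. Amer. Math. Soc.
\textbf{92} (1959), 336--354.

\bibitem[KL07]{KL}
A.~Karlsson and F.~Ledrappier, \emph{Linear drift and Poisson boundary for
random walks}, Pure Appl. Math. Q. \textbf{3} (2007), 1027--1036.

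\bibitem[KV83]{KV}
V.~A. Kaimanovich and A.~M. Vershik, \emph{Random walks on discrete groups:
boundary and entropy}, Ann. Probab. \textbf{11} (1983), 457--490.

\bibitem[Led92]{Led}
F.~Ledrappier, \emph{Sharp estimates for the entropy}, Harmonic analysis and
discrete potential theory (Frascati, 1991), Plenum, 1992, pp.~281--288.

\bibitem[Nis22]{Nis}
T.~Nishiyama, \emph{On relations between tight bounds for symmetric
$f$-divergences and binary divergences}, arXiv:2210.09571.

\bibitem[Var85]{Var}
N.~Th. Varopoulos, \emph{Long range estimates for Markov chains}, Bull. Sci.
Math. (2) \textbf{109} (1985), 225--252.

\end{thebibliography}

\end{document}
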